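# Colored Interlacing Triangles and the Boundary of Coupled Aztec Diamonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corteel, Gitlin and Keating introduced a measure on $n$-tuples of domino tilings of the Aztec diamond, in which the tilings interact through the parameter $q$ of the Lascoux–Leclerc–Thibon (LLT) polynomials. Aggarwal, Borodin and Wheeler predicted that, near the tangency points of its arctic curve, this model converges to their colored corners process: $n$ independent GUE corners processes and a random colored interlacing triangle. We prove this for all $n$ and all $0<q<1$ along one side of the diamond. Along the opposite side the limit is different: the colors bind together and follow a single GUE corners process. We also determine two arcs of the arctic curve for every $q$.

## 1 Introduction

### 1.1 Overview

A random domino tiling of a large Aztec diamond is frozen outside an inscribed ellipse [JPS]. Near a point where the ellipse touches the boundary, the tiling converges to the corners process of the Gaussian unitary ensemble (GUE) [JN]. Corteel, Gitlin and Keating [CGK] coupled $n$ tilings by means of the dual Cauchy identity for LLT polynomials, and found the arctic curves for $q\in\{0,1,\infty\}$. Keating and Nicoletti [KN] extended domino shuffling to this model. To our knowledge, no limit theorem for it was known at other values of $q$.

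Aggarwal, Borodin and Wheeler [ABW2] proved a central limit theorem for LLT measures with a Plancherel specialization and $0<q<1$. In [ABW2, Section 1.1] they predicted that coupled tilings have the same limit near the tangency points at which one set of LLT variables stays fixed. We settle this question.

Our formula for the energy comes from the work of Blitvić and Petrov [BP] on colored interlacing triangles. They treat interlacing one color at a time, and encode a row by the permutation listing the positions of each color. They write the energy through differences of counting functions, whose sum over the colors ignores the coloring, and show that it is additive over color-balanced blocks. Similar structures appear for tilings. A permutation indexes an exact solution of the model, a color-blind sum locates the tangency points, and additivity over blocks gives the limit on the opposite side.

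### 1.2 Coupled tilings and colored triangles

We view the Aztec diamond of rank $M$ as a bipartite graph. Its black vertices are $(i,k-\frac12)$ with $0\le i\le M$, $1\le k\le M$. Its white vertices are $(i+\frac12,k)$ with $0\le i<M$, $0\le k\le M$. Edges join diagonal neighbors. A tiling is a perfect matching, so it assigns to each black vertex one of the directions NE, NW, SE, SW.

**Definition 1.1.** Fix $a,q>0$, and take $n$ tilings, of colors $1,\dots,n$. An *interaction* is a black vertex together with colors $c<c'$ whose directions there form one of the ordered pairs
$$(\mathrm{SE},\mathrm{SE}),\quad(\mathrm{SE},\mathrm{NE}),\quad(\mathrm{SE},\mathrm{NW}),\quad(\mathrm{NE},\mathrm{NW}).$$
The $n$-tuple has probability proportional to $a^{\#\mathrm{NW}}q^{\#\mathrm{interactions}}$.

This is the model of [CGK], oriented to agree with the vertex weights of [ABW2]. A black vertex $(i,k-\frac12)$ matched northward is a *particle* of row $k$, at position $i-k$. Each color $c$ has $k$ particles in row $k$, at positions $\nu^{k,c}_1>\dots>\nu^{k,c}_k$.

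Now place $n$ interlacing triangular arrays of depth $N$ side by side. A *colored interlacing triangle* $\boldsymbol\lambda\in\mathcal T_N(n)$ is a coloring of their dots in which every color occurs $k$ times on level $k$, and the dots of every color interlace. Let $\lambda^k$ be the word of colors on level $k$. The energy is
$$\psi(\boldsymbol\lambda)=\sum_{k<N}\ \sum_{p\text{ on level }k}\ \sum_{c'>c(p)}\bigl(\#\{\text{dots of color }c'\text{ on level }k+1\text{ left of }p\}-\#\{\text{the same on level }k\}\bigr),$$
where $c(p)$ is the color of $p$ [BP, Section 3.2].

The *GUE corners process* of rank $N$ consists of the eigenvalues of the top-left corners of an $N\times N$ GUE matrix with standard normal diagonal entries. Its density on interlacing arrays depends only on the top row $\xi_1<\dots<\xi_N$, and equals [Bar]
$$\rho(\xi)=(2\pi)^{-N/2}e^{-|\xi|^2/2}\prod_{r<s}(\xi_s-\xi_r).$$

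### 1.3 Main results and outline

Put
$$p_i=\frac{aq^{n-i}}{1+aq^{n-i}},\qquad\sigma_i^2=p_i(1-p_i),\qquad i=1,\dots,n.$$
The parameters $n,N,a,q$ are fixed and $M\to\infty$.

**Theorem 1.2.** *Let $0<q<1$. For $k\le N$, sort the $nk$ particles of row $k$ from left to right and cut them into $n$ groups of $k$. Rescale the $i$-th group by $x\mapsto(x-p_iM)/(\sigma_i\sqrt M)$. With probability tending to $1$, the colors of the particles form an element of $\mathcal T_N(n)$. The $n$ rescaled arrays and this triangle converge jointly to $n$ GUE corners processes and a random triangle, all independent. The triangle has the law $\mathbb P_{\rm col}$ of [ABW2], which is given by (3.7).*

**Theorem 1.3.** *Let $q>1$, and put $v=\frac1n\sum_ip_i$ and $s^2=\frac1{n^2}\sum_i\sigma_i^2$. For some constant $K$, with probability tending to $1$,*
$$|\nu^{k,c}_j-\nu^{k,c'}_j|\le K\log M\qquad\text{for all } j\le k\le N\text{ and all }c,c'.$$
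*Moreover, the array $\bigl((\nu^{k,1}_j-vM)/(s\sqrt M)\bigr)_{j\le k\le N}$ converges to the GUE corners process.*

A half-turn of the diamond replaces $(a,q)$ by $(aq^{n-1},1/q)$ (Lemma 2.1). So for $q\ne1$, one of the two sides parallel to the rows carries the colored corners process, and the other carries a single GUE corners process.

**Theorem 1.4.** *Let $0<q\le1$ and $k/M\to\tau\in(0,1)$. In probability,*
$$\frac{k+\max_c\nu^{k,c}_1}{M}\to\Bigl(\sqrt{p_n(1-\tau)}+\sqrt{\tau(1-p_n)}\Bigr)^2\qquad\text{if }\tau<1-p_n,$$
$$\frac{k+\min_c\nu^{k,c}_k}{M}\to\Bigl(\sqrt{p_1(1-\tau)}-\sqrt{\tau(1-p_1)}\Bigr)^2\qquad\text{if }\tau<p_1.$$

These curves bound the two lower corners in which all $n$ tilings are frozen. We do not determine the rest of the arctic curve, nor the local limits on the two sides transverse to the rows.

Section 2 reduces the model to a measure on interlacing arrays. Sections 3, 4 and 5 prove Theorems 1.2, 1.3 and 1.4, respectively. The letter $C$ denotes positive constants depending only on the fixed parameters.

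## 2 Rows and their energy

This section expresses the weights through counting functions and derives the identities used later.

### 2.1 Encoding by rows

A *row* of depth $k$ is a tuple $\nu=(\nu^c)_{c\le n}$ of $k$-element subsets of $\mathbb Z_{\ge-k}$, each listed in decreasing order. Set $|\nu|=\sum_{c,j}(\nu^c_j+j)$. The *vacuum* is the row with $|\nu|=0$.

For rows $\mu,\nu$ of depths $k-1,k$, define
$$D^c(x)=\#\{j:\nu^c_j>x\}-\#\{j:\mu^c_j>x\},\qquad A(x)=\sum_cD^c(x).$$
The number $A(x)$ depends only on the uncolored positions. We write $\mu\prec\nu$ if $\nu^c_{j+1}<\mu^c_j\le\nu^c_j$ for all $c,j$. Equivalently, $0\le D^c(x)\le1-\mathbf 1_{x\in\nu^c}$ for all $c,x$. In this case let
$$H(\mu,\nu)=q^{\chi(\mu,\nu)+\sum_{x\ge-k}\binom{A(x)}2},\qquad\chi(\mu,\nu)=\sum_{c<c'}\ \sum_{x\in\nu^{c'}}D^c(x).\tag{2.1}$$

Next, let $\mu,\nu$ have equal depth, with all $\nu^c_j-\mu^c_j\in\{0,1\}$. Each particle then either *stays* or *moves*, and we let
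$$E(\mu,\nu)=a^{|\nu|-|\mu|}q^{e(\mu,\nu)}.$$
Here $e$ counts pairs of particles of colors $c<c'$ that share a site in $\nu$, where $c$ stayed and $c'$ moved. In all other cases $H$ and $E$ vanish.

In a tiling, give the white vertex $(i+\frac12,k)$ the position $i-k$, and let $\mu^k$ record those matched southward. Tuples of tilings then correspond to sequences $\mu^0,\nu^1,\mu^1,\dots,\nu^M,\mu^M$, with $\mu^0$ empty and $\mu^M$ the vacuum. The directions NE and NW mark particles that stay and move. Counting holes to the left of $x$ shows that SE marks the sites with $D^c(x)=1$. Hence the weight in Definition 1.1 is
$$\prod_{k=1}^MH(\mu^{k-1},\nu^k)\,E(\mu^k,\nu^k).$$

The following symmetry is the analog of the color complement lemma of [BP].

**Lemma 2.1.** *Rotating all tilings by $180^\circ$ and reversing the order of the colors takes the measure with parameters $(a,q)$ to the one with parameters $(aq^{n-1},1/q)$.*

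*Proof.* Let $J(d,d')$ indicate the four pairs in Definition 1.1, and let $\bar d$ be the direction opposite to $d$. Inspection gives
$$J(d,d')+J(\bar d',\bar d)=\mathbf 1_{d=\mathrm{SE}}+\mathbf 1_{d'=\mathrm{NW}}.$$
Each tiling has $\#\mathrm{SE}=\#\mathrm{NW}$, since $\sum_k(|\nu^k|-|\mu^{k-1}|)=\sum_k(|\nu^k|-|\mu^k|)$ for each color. So the numbers of interactions before and after the map add up to $(n-1)\#\mathrm{NW}$, and $\#\mathrm{NW}$ is unchanged. ∎

### 2.2 A commutation relation

Let $\Lambda=\Lambda(a)=\prod_{j=0}^{n-1}(1+aq^j)$. The next identity is the skew dual Cauchy identity [Lam, CGK], and its proof is a form of the shuffling rule of [KN]. We include it because Section 5 needs the details.

**Lemma 2.2.** *For rows $\mu'$ and $\nu$ of depths $k-1$ and $k$,*
$$\sum_{\nu'}H(\mu',\nu')E(\nu,\nu')=\Lambda\sum_\mu H(\mu,\nu)E(\mu,\mu').\tag{2.2}$$

*Proof.* Put $R^c(x)=\#\{j:\nu^c_j\ge x\}-\#\{j:\mu'^c_j>x\}$. Both sides vanish unless all $R^c(x)$ lie in $\{0,1\}$, so assume this. In a term of either sum, let $D^c$ refer to the factor $H$. Let $m^c(x)=1$ if the factor $E$ moves a particle of color $c$ from $x$ to $x+1$, and $m^c(x)=0$ otherwise.

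Call $(x,c)$ a *drop* or a *rise* if $R^c$ decreases or increases from $x$ to $x+1$. The interlacing conditions say exactly the following.

- If $(x,c)$ is neither, then in both sums $(D^c(x),m^c(x))$ equals $(0,1-R^c(x))$ when $x\in\nu^c$, and $(R^c(x),0)$ otherwise.
- At a drop, $D^c(x)=m^c(x)$ is a free choice of $0$ or $1$ on the left, and is $0$ on the right.
- At a rise, the same holds with the two sides exchanged.

On the left, the site $x$ contributes $D^c(x)\bigl(R^{c'}(x)+m^{c'}(x-1)\bigr)$ to the exponent of $H$ for a pair $c<c'$, and $\bigl(R^c(x)-D^c(x)\bigr)m^{c'}(x-1)$ to $e$. On the right, the corresponding contributions are $D^c(x)\bigl(R^{c'}(x)+m^{c'}(x)\bigr)$ and $\bigl(R^c(x+1)-D^c(x)\bigr)m^{c'}(x)$. In both sums the total exponent of $q$ is therefore
$$\sum_{x\ge-k}\ \sum_{c<c'}\bigl(D^c(x)R^{c'}(x)+R^c(x+1)m^{c'}(x)\bigr).$$
This is linear in the free choices. Choosing $1$ at $(x,c)$ multiplies the term by $aq^{\omega(x,c)}$, where
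$$\omega(x,c)=\sum_{c'>c}R^{c'}(x)+\sum_{c'<c}R^{c'}(x+1).\tag{2.3}$$
Thus the ratio of the two sums is $\prod_{\rm drops}(1+aq^\omega)\big/\prod_{\rm rises}(1+aq^\omega)$.

Scan the pairs $(x,c)$ lexicographically, replacing $R^c(x)$ by $R^c(x+1)$, and follow the sum of the $n$ current values. It starts at $n$ and ends at $0$. A drop takes it from $\omega+1$ to $\omega$, and a rise does the reverse. So each $\omega\in\{0,\dots,n-1\}$ has one more drop than rises, and the ratio is $\Lambda$. ∎

### 2.3 The ascending measure

Let $F_T(\nu)$ be the total $E$-weight of $T$-step paths from the vacuum to $\nu$. Let $G(\nu)$ be the total $H$-weight of the *arrays* $\varnothing\prec\nu^1\prec\dots\prec\nu^k=\nu$. Induction on $T$ and on $k$ in (2.2) gives
$$\sum_\nu H(\mu,\nu)F_T(\nu)=\Lambda^TF_T(\mu),\qquad\sum_{\nu'}E(\nu,\nu')G(\nu')=\Lambda^kG(\nu).\tag{2.4}$$
Hence
$$\mathbb P_T(\nu^1,\dots,\nu^N)=\Lambda^{-NT}F_T(\nu^N)\prod_{k=1}^NH(\nu^{k-1},\nu^k)\tag{2.5}$$
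is a probability measure on arrays of depth $N$.

**Proposition 2.3.** *Let $T=M-N+1$. Rows $1,\dots,N$ of the coupled tilings can be coupled with $\mathbb P_T$ so that row $N$ is the same, and corresponding particles in the other rows are within a distance depending only on $N$.*

*Proof.* Take a lattice path from $(0,M)$ to $(N,T)$, with steps $(1,0)$ and $(0,-1)$. Put a row of depth $k$ at each vertex $(k,t)$. Weight horizontal steps by $H$, vertical steps by $E(\text{lower row},\text{upper row})$, and the last row by $F_T$.

By the first identity in (2.4), the staircase path gives the marginal law of the tilings up to $\nu^N$. The path through $(0,T)$ gives $\mathbb P_T$. We pass from one to the other by flipping a bounded number of corners. By (2.2), a flip resamples one row and preserves the joint law of the others. The new row is within distance $1$ of a retained row of the same depth. ∎

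**Lemma 2.4.** *Under $\mathbb P_T$, the increments $|\nu^k|-|\nu^{k-1}|$ are independent. Each is distributed as a sum of independent $\mathrm{Binomial}(T,p_i)$ variables, $i=1,\dots,n$.*

*Proof.* The function $F_T(\nu)$ depends on $a$ only through the factor $a^{|\nu|}$. So (2.4), with $ay$ in place of $a$, gives $\sum_\nu y^{|\nu|-|\mu|}H(\mu,\nu)F_T(\nu)=\Lambda(ay)^TF_T(\mu)$. Apply this from the top row down. ∎

By Proposition 2.3, we may work with $\mathbb P_T$ and let $T\to\infty$. For an array, write $D^c_k$ and $A_k$ for the functions attached to $\nu^{k-1}\prec\nu^k$. Write $\chi$ for the sum of the $\chi(\nu^{k-1},\nu^k)$, which is bounded.

## 3 The case $q<1$: colored interlacing triangles

Here we compute $F_T$ exactly, and then use convexity to show that the array splits into $n$ triangles.

### 3.1 Polynomials indexed by color words

Let $L=nN$, and consider words $w$ of length $L$ containing each color $N$ times. Let $w^\circ=n^N\cdots2^N1^N$. Encode $w$ by the permutation $\pi_w$ that lists, in increasing order, the positions of color $n$, then those of color $n-1$, and so on. For $N=2$ this is the encoding that leads to Dumont derangements in [BP], up to the order of listing.

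Let $s_r$ exchange $y_r$ and $y_{r+1}$, and put $\partial_r=(1-s_r)/(y_r-y_{r+1})$. The Demazure–Lusztig operators
$$\Theta_r=1+(y_{r+1}-qy_r)\partial_r$$
satisfy the braid relations, so $\Theta_\pi$ is defined for $\pi\in S_L$ by any reduced word. Set
$$g_{w^\circ}=\prod_{r<s,\ w^\circ_r=w^\circ_s}(y_s-qy_r),\qquad g_w=\Theta_{\pi_w}g_{w^\circ}.$$
These are, in a different basis and normalization, the level one qKZ polynomials of [DZ].

**Lemma 3.1.** *Each of the following is $y_{r+1}-qy_r$ times a polynomial symmetric in $y_r,y_{r+1}$:*

1. *$g_w$, if $w_r=w_{r+1}$;*
2. *$g_w-g_{\tilde w}$ and $y_{r+1}g_w-qy_rg_{\tilde w}$, if $w_r<w_{r+1}$ and $\tilde w=s_rw$.*

*Proof.* In case 1, $s_r\pi_w=\pi_ws_j$ for some $j$ with $w^\circ_j=w^\circ_{j+1}$, and this permutation is longer than $\pi_w$. Since $\Theta_jg_{w^\circ}=-qg_{w^\circ}$, we get $\Theta_rg_w=-qg_w$. That is, $(1+q)g_w=-(y_{r+1}-qy_r)\partial_rg_w$.

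In case 2, $g_w=\Theta_rg_{\tilde w}$. The two quotients are $\partial_rg_{\tilde w}$ and $\partial_r(y_rg_{\tilde w})$. ∎

Define
$$U_w(y)=g_w(y)\prod_{r<s}\frac{1-y_r/y_s}{1-qy_r/y_s},$$
expanded in the ratios $y_r/y_s$ with $r<s$. For $x\in\mathbb Z^L$, let $u_T(x,w)$ be the coefficient of $\prod_ry_r^{x_r+N}$ in $U_w(y)\prod_r(1+ay_r)^T$.

We identify a row of depth $N$ with the pair $(x,w)$ of its sorted positions $x_1\le\dots\le x_L$ and their colors. At a shared site the colors are listed in increasing order. The next formula is of the same type as the contour integrals of [ABW1].

**Proposition 3.2.** *There is a constant $\kappa$, independent of $a$ and $T$, such that $u_T(x,w)=\kappa F_T(\nu)$ for every row $\nu=(x,w)$.*

*Proof.* By Lemma 3.1, the corresponding combinations of the series $U_w$ are antisymmetric in $y_r,y_{r+1}$. They remain so after multiplication by $\prod_r(1+ay_r)^T$. Their coefficients with equal exponents of $y_r$ and $y_{r+1}$ therefore vanish. Displaying only two adjacent entries, we obtain
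$$u_T\bigl((x,c),(x,c)\bigr)=0,\qquad u_T\bigl((x,c),(x,c')\bigr)=u_T\bigl((x,c'),(x,c)\bigr),\tag{3.1}$$
$$u_T\bigl((x,c),(x-1,c')\bigr)=q\,u_T\bigl((x-1,c'),(x,c)\bigr)\qquad(c<c').\tag{3.2}$$
These are wedge relations in the sense of [KMS].

By definition, $u_{T+1}(x,w)=\sum_{\varepsilon\in\{0,1\}^L}a^{|\varepsilon|}u_T(x-\varepsilon,w)$. Suppose $(x,w)$ is sorted. At each site, use (3.2) to carry the moved entries to the left of those that stayed. This produces the factor $q^e$. Then (3.1) sorts the ties, and kills the terms in which a color is repeated at a site. So on sorted arguments $u_T$ obeys the same recursion as $F_T$.

Every monomial of $U_w$ has total degree $n\binom N2$ and a nonnegative exponent of $y_1$. If such a monomial corresponds to a sorted argument, then each color has $N$ distinct nonnegative exponents, and the degree forces the vacuum. Let $\kappa$ be the value of $u_0$ there. ∎

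### 3.2 Asymptotics of the top row

For $r\le L$, let $i=\lceil r/N\rceil$, and put
$$z_r=q^{n-i},\qquad\xi_r=\frac{x_r-p_iT}{\sigma_i\sqrt T}.$$
Write $\xi[i]$ for the $i$-th group of $N$ coordinates, and let $d=nN(N+1)/2$. Define $f_T(x,w)=\Lambda^{-NT}u_T(x,w)\prod_rz_r^{x_r+N}$.

**Lemma 3.3.** *There is $\gamma>0$, depending only on $n,N,q$, such that uniformly in $x$,*
$$f_T(x,w)=\prod_{i=1}^n(\sigma_i\sqrt T)^{-N(N+1)/2}\Bigl(\gamma\,g_w(z)\prod_{i=1}^n\rho(\xi[i])+o(1)\Bigr).\tag{3.3}$$
*For every $m$ we also have $|f_T(x,w)|\le C_mT^{-d/2}(1+|\xi|)^{-m}$. Finally, $\kappa\ne0$.*

*Proof.* Since $qz_r/z_s\le q<1$ for $r<s$, the series $U_w$ converges near the torus $|y_r|=z_r$. Hence
$$f_T=\int_{[-\pi,\pi]^L}U_w(ze^{\mathrm i\theta})\prod_r\bigl(1-p_i+p_ie^{\mathrm i\theta_r}\bigr)^Te^{-\mathrm i\theta_r(x_r+N)}\frac{d\theta}{(2\pi)^L}.$$
Near $\theta=0$, the function $U_w(ze^{\mathrm i\theta})$ is the product of $\mathrm i(\theta_s-\theta_r)$ over the pairs $r<s$ within a group, times an analytic function. That function has value $\gamma g_w(z)$ at $0$, with $\gamma>0$.

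Substitute $\theta_r=t_r/(\sigma_i\sqrt T)$, center $x_r+N$ at $\lfloor p_iT\rfloor$, and extract the power of $T$ in (3.3). Apart from the Fourier kernel, the integrand is periodic. It and each of its derivatives is bounded by a fixed polynomial times $e^{-|t|^2/C}$.

Dominated convergence now gives (3.3), because the Fourier transform of $e^{-|t|^2/2}\prod_{r<s}\mathrm i(t_s-t_r)$, divided by $(2\pi)^N$, is $\rho$. Integration by parts gives the decay bound.

If $\kappa=0$, then $f_T$ vanishes on all rows. This contradicts (3.3), since $g_{w^\circ}(z)>0$. ∎

### 3.3 Splitting into triangles

For an array with top row $(x,w)$, telescoping gives
$$\sum_{k=1}^NA_k(u)=h(u):=\#\{r:x_r>u\}.$$
Given this sum, $\sum_k\binom{A_k(u)}2$ is smallest exactly when the $A_k(u)$ differ from one another by at most $1$. Call such a site $u$ *balanced*. The minimum equals $\sum_{j=1}^{h(u)}\lfloor(j-1)/N\rfloor$, and its sum over $u\ge-N$ is $\sum_r(n-\lceil r/N\rceil)(x_r+N)$.

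Let $V$ be the total excess over these minima. It is at least the number of unbalanced sites. Since $A_k(u)=n$ for $u<-k$, formulas (2.1) and (2.5) give
$$\mathbb P_T(\nu^1,\dots,\nu^N)=\kappa^{-1}q^{-\binom n2\binom N2}\,q^{\chi+V}f_T(x,w).\tag{3.4}$$

**Lemma 3.4.** *Suppose that all $d$ positions in an array are distinct. Then $V=0$ if and only if the uncolored array consists of $n$ interlacing triangles side by side. In that case the colors form some $\boldsymbol\lambda\in\mathcal T_N(n)$, and*
$$\chi=\operatorname{inv}(\lambda^N)-\psi(\boldsymbol\lambda).\tag{3.5}$$

*Proof.* Move from left to right. Crossing an entry of row $k<N$ lowers $A_k$ and raises $A_{k+1}$ by one. Crossing a top entry lowers $A_N$.

Suppose all sites are balanced. Where $N$ divides $h$, all $A_k$ are equal, so the next entry must belong to the top row. Along the $i$-th group of top entries, all $A_k$ lie in $\{n-i,n-i+1\}$, and $A_1+\dots+A_k$ decreases by $k$. Thus this stretch contains $k$ entries of row $k$, and consecutive rows interlace in it. The converse follows by the same count.

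For (3.5), fix two consecutive levels. Let $B$ count the pairs formed by an upper dot and a lower dot of smaller color to its right. These levels contribute $\operatorname{inv}(\lambda^k)-B$ to $\chi$, and $B-\operatorname{inv}(\lambda^{k-1})$ to $\psi$. Now sum over $k$. ∎

*Proof of Theorem 1.2.* Fix $0<\delta<1/(2d)$. There are $O(T^d)$ arrays of positive probability. By (3.4) and Lemma 3.3, we have $V\le T^\delta$ and $|\xi|\le T^\delta$ with probability $1-o(1)$.

On this event, consecutive groups of the top row are at distance at least $T/C$. Within distance $V+1$ of each end of such a gap there is a balanced site. At these two sites all $A_k$ have the same value, so no entry lies between them. Consequently, all entries lie in $n$ fixed windows of length $O(T^{1/2+\delta})$.

Among these arrays, $O(T^{(1/2+\delta)(d-1)+\delta})$ have two entries within distance $T^\delta$. Each has probability $O(T^{-d/2})$, so together they have probability $o(1)$. They include all those with $V>0$, because a maximal interval of unbalanced sites has length at most $V$ and has an entry at each end.

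Thus, with probability $1-o(1)$, all gaps exceed $T^\delta$ and $V=0$. By Lemma 3.4, the array is then a choice of $n$ interlacing integer triangles and of $\boldsymbol\lambda\in\mathcal T_N(n)$. By (3.3)–(3.5), its probability is
$$\prod_{i=1}^n(\sigma_i\sqrt T)^{-N(N+1)/2}\Bigl(\Gamma(\boldsymbol\lambda)\prod_{i=1}^n\rho(\xi[i])+o(1)\Bigr),\tag{3.6}$$
where
$$\Gamma(\boldsymbol\lambda)=\mathrm{const}\cdot q^{\operatorname{inv}(\lambda^N)-\psi(\boldsymbol\lambda)}\,g_{\lambda^N}(z)\tag{3.7}$$
and the constant depends only on $n,N,q$. The decay bound in Lemma 3.3 dominates the Riemann sums. This proves the joint convergence, and shows that $\Gamma$ is a probability distribution. Since the gaps are large, Proposition 2.3 transfers the result to the tilings.

It remains to identify $\Gamma$. Set $a=t/T$ and let $T\to\infty$ with $t$ fixed. Only single moves survive, and (2.5) becomes the Plancherel chain of [ABW2, Section 1.4]. Indeed, (2.1) is their one-row partition function, and their normalizing power of $q$ converts our $e$ into their single-step weight, by (4.3) below. By [ABW2, Theorem 1.4 and Corollary 1.5], as $t\to\infty$ this chain converges to $n$ GUE corners processes and an independent triangle of law $\mathbb P_{\rm col}$.

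On the other hand, the proof of (3.3) applies with $(1+ay_r)^T$ replaced by $e^{ty_r}$, and with $p_iT$ and $\sigma_i^2T$ both replaced by $q^{n-i}t$. It gives (3.6) with the same $\Gamma$. Hence $\Gamma=\mathbb P_{\rm col}$. ∎

**Example 3.5.** Let $n=N=2$, so that $z=(q,q,1,1)$. The bottom word $21$ has probability $q/(1+q)$. It can be followed by $2211$ or $2121$, and
$$g_{2211}(z)=q(1-q)^2,\qquad g_{2121}(z)=q(1-q)^2+(1-q^2)(1-q^3).$$
The two triangles have probabilities $q^3/(1+q)^4$ and $q(1+3q+2q^2+q^3)/(1+q)^4$.

## 4 The case $q>1$: bound colors

We first show that the particles with the same indices $(k,j)$ stay together. We then slide these color-balanced blocks to show that their positions are asymptotically uniform given the top row.

### 4.1 Binding

Define the *discrepancy* of an array by
$$\operatorname{disc}=\sum_{k,x}\ \sum_{c<c'}|D^c_k(x)-D^{c'}_k(x)|.$$
Summing the $D_k^c$ over the lower levels shows that $|\nu^{k,c}_j-\nu^{k,c'}_j|\le\operatorname{disc}$.

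We have $\binom A2=\frac12(n-1)A-\frac12A(n-A)$ and $\sum_{x\ge-k}A_k(x)=|\nu^k|-|\nu^{k-1}|$. Therefore
$$\prod_kH(\nu^{k-1},\nu^k)=q^{(n-1)|\nu^N|/2}\,W,\qquad W=q^{\chi-\operatorname{disc}/2}.\tag{4.1}$$
The weight $W$ is translation invariant, so it makes sense for arrays anywhere in $\mathbb Z$. Let $\varphi(\nu)$ be the sum of $W$ over the arrays with top row $\nu$.

**Lemma 4.1.** *For some $K$, we have $\operatorname{disc}\le\ell:=\lceil K\log T\rceil$ with probability $1-o(1)$.*

*Proof.* Write $E_b$ for $E$ with $a$ replaced by $b$, and let $\tilde\Lambda(b)=\prod_{j=0}^{n-1}(1+bq^{j-(n-1)/2})$. By (2.4), (4.1) and translation invariance, for all $b>0$,
$$\sum_{\nu'}E_b(\nu,\nu')\varphi(\nu')=\tilde\Lambda(b)^N\varphi(\nu).\tag{4.2}$$

Let $I(\nu)$ count the pairs of particles in which the smaller color is strictly to the right of the larger. A step $\nu\to\nu'$ determines a step $\nu'\to\nu+1$, in which moving and staying are exchanged. Checking pairs of particles gives
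$$e(\nu',\nu+1)-e(\nu,\nu')=I(\nu')-I(\nu).\tag{4.3}$$
Apply (4.2) with $1/b$, and use $b^n\tilde\Lambda(1/b)=\tilde\Lambda(b)$. We find that $q^{-I}\varphi$ is a positive *left* eigenvector of $E_b$, with eigenvalue $\tilde\Lambda(b)^N$.

Take $b=aq^{(n-1)/2}$, so that $\tilde\Lambda(b)=\Lambda$. Iterate the eigenvector equation $T$ times, and keep only the term that starts at the vacuum. As $I$ is bounded,
$$F_T(\nu)\,q^{(n-1)|\nu|/2}\le C\Lambda^{NT}\varphi(\nu).$$
So an array has probability at most $C\varphi(\nu^N)q^{-\operatorname{disc}/2}\le T^Cq^{-\operatorname{disc}/2}$. There are $O(T^d)$ arrays, and the claim follows. ∎

### 4.2 Sliding blocks

Use the shifted coordinates $\nu^{k,c}_j+j$, in which interlacing consists of weak inequalities. Computing the discrepancy in these coordinates changes it by $O(1)$. Fix the top row $\nu$. Let $X$ be the array of color $1$, and let $\mathcal P$ be the set of integer Gelfand–Tsetlin patterns with its top row.

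**Lemma 4.2.** *For every $\mathcal S\subset\mathcal P$,*
$$\mathbb P_T(X\in\mathcal S,\ \operatorname{disc}\le\ell\mid\nu)\le C\ell^C|\mathcal S|/|\mathcal P|.$$

*Proof.* Let $h^c(x)$ count the top entries of color $c$ that exceed $x$, and put $\Delta=\sum_x\sum_{c<c'}|h^c(x)-h^{c'}(x)|$. By the triangle inequality, every array with top row $\nu$ has $W\le Cq^{-\Delta/2}$. Each $X$ extends in at most $C\ell^C$ ways to an array with $\operatorname{disc}\le\ell$. So it suffices to prove $\varphi(\nu)\ge|\mathcal P|q^{-\Delta/2}/C$.

Given $X\in\mathcal P$, let $\eta_k(x)$ count the entries of its $k$-th row that exceed $x$. Define
$$h^c_k(x)=\min\bigl(h^c(x),\ \max(\eta_k(x),\ h^c(x)-N+k)\bigr).$$
This is nonincreasing in $x$, and goes from $0$ to $h^c(x)$ by increments $0$ or $1$ as $k$ goes from $0$ to $N$. It therefore describes a pattern of color $c$ with the prescribed top row. For $c=1$, that pattern is $X$.

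Raising the value $h^c(x)$ from $j-1$ to $j$ raises $h^c_k(x)$ by one exactly when $j\le\eta_k(x)$ or $k-\eta_k(x)>N-j$. Both conditions persist as $k$ grows. Hence each difference $h^c_k(x)-h^{c'}_k(x)$ is monotone in $k$. The resulting array has discrepancy exactly $\Delta$ in shifted coordinates, which gives the required bound. ∎

The entry $(k,j)$ of $X$ ranges between the top entries with indices $j+N-k$ and $j$. Call it *free* if this range is longer than $T^{1/4}$. Call the array *spread* if $\operatorname{disc}\le\ell$ and every free entry of $X$ differs from its two upper neighbors by more than $3\ell$.

**Lemma 4.3.** *The array is spread with probability $1-o(1)$.*

*Proof.* Fix a free entry and one of its upper neighbors. The range of the free entry contains a gap of the top row that is longer than $T^{1/4}/N$. Hence there is $Y\in\mathcal P$ in which the two entries differ by more than $T^{1/4}/N$. To construct it, choose an upper set in the interlacing order that separates the two entries and contains exactly the top entries above this gap. Give its entries their largest values, and the others their smallest.

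Let $\mathcal S$ be the set of patterns in which the two entries differ by at most $3\ell$. For $0\le t\le\frac12$, the map $X\mapsto\lfloor(1-t)X+tY\rfloor$ preserves $\mathcal P$ and is at most $C$-to-one. The images of $\mathcal S$ are disjoint for $T^{1/4}/(C\ell)$ suitably spaced values of $t$. Thus $|\mathcal S|/|\mathcal P|\le C\ell T^{-1/4}$, and Lemmas 4.1 and 4.2 finish the proof. ∎

Call a sequence of top rows *typical* if, given these rows, the array is spread with probability tending to $1$.

**Proposition 4.4.** *Take a typical sequence of top rows, and numbers $\alpha_T$ and $\beta_T\ge\sqrt T/C$. Suppose that the top row of $(X-\alpha_T)/\beta_T$ converges to $\theta$. Then $(X-\alpha_T)/\beta_T$ converges in law to the corner eigenvalues of $U\operatorname{diag}(\theta)U^*$, where $U$ is a Haar unitary matrix.*

*Proof.* Condition on being spread, on all colors at the indices that are not free, and on the offsets $\nu^{k,c}_j-\nu^{k,1}_j$ at the free indices.

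At a free index, the $n$ particles form a block with one particle of each color, separated from the other particles of rows $k-1,k,k+1$. On each side of the block, $D^c_k$ and $D^c_{k+1}$ do not depend on $c$. So the contribution of the block to $\chi$ and to $\operatorname{disc}$ depends only on its offsets, and sliding it affects no other contribution. This is the additivity over color-balanced blocks of [BP], in the present setting. It follows that the free entries of $X$ are uniform on the integer points allowed by the spread inequalities.

Condition further on the entries whose range in the Gelfand–Tsetlin polytope of $\theta$ is a single point. After rescaling, they converge to their forced values. The remaining entries are free for large $T$. They are uniform on the lattice points of a polytope whose rescaled inequalities converge to those of the Gelfand–Tsetlin polytope of $\theta$. The latter is full-dimensional in these coordinates, so the limit law is uniform on it.

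The uniform law is the law of the corner eigenvalues [Bar]. For $\theta$ with repeated entries, this follows by continuity and the same conditioning. ∎

*Proof of Theorem 1.3.* The first assertion follows from Lemma 4.1 and Proposition 2.3.

Let $\hat X=(X-vT)/(s\sqrt T)$. By Lemmas 2.4 and 4.1, the increments of the row sums of $\hat X$ converge to independent standard normal variables. In particular, the bottom entry of $\hat X$ is tight.

By Lemma 4.3, we can discard top rows of total probability $o(1)$ so that every sequence of the remaining ones is typical. Suppose that along such a sequence the diameter of the top row of $\hat X$ tends to infinity. Apply Proposition 4.4 with $\beta_T$ equal to the unscaled diameter. Every limit $\theta$ is nonconstant, so the limiting bottom entry has no atoms. The bottom entry of $\hat X$ then leaves every bounded set in probability. Hence the diameter is tight, and so is $\hat X$.

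By Proposition 4.4, every limit point of $\hat X$ is the law of the corner eigenvalues of a unitarily invariant random Hermitian matrix. Its diagonal entries are the increments of the row sums, so they are independent standard normals. An invariant law is determined by its characteristic function on diagonal matrices. The matrix is therefore GUE, and Proposition 2.3 completes the proof. ∎

## 5 Two arcs of the arctic curve

In this section $q\le1$, and the depth is no longer bounded. We compare the extreme particles with those of a single tiling.

Let $X^{[b]}$ and $Y^{[b]}$ be the largest and smallest positions in row $k$ of the model with $n=1$ and parameter $b$ in place of $a$.

**Proposition 5.1.** *Put $a'=aq^{n-1}$. For all $k\le M$ and all $u$,*
$$\mathbb P(X^{[a]}\ge u)\le\mathbb P\bigl(\max_c\nu^{k,c}_1\ge u\bigr)\le n\,\mathbb P(X^{[a]}\ge u),$$
$$\mathbb P(Y^{[a']}\le u)\le\mathbb P\bigl(\min_c\nu^{k,c}_k\le u\bigr)\le n\,\mathbb P(Y^{[a']}\le u).$$

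*Proof.* We use the sequential update of [BF]. Given an array, update its rows from the bottom up. If $\mu'$ is the new row $j-1$ and $\nu$ is the old row $j$, choose the new row $\nu'$ with probability proportional to $H(\mu',\nu')E(\nu,\nu')$. By the corner flips in Proposition 2.3, this takes $\mathbb P_T$ to $\mathbb P_{T+1}$. After $M-k+1$ steps from the vacuum, row $k$ has the same law as in the tilings.

By the proof of Lemma 2.2, each particle is either forced by interlacing or moves independently with odds $aq^\omega\in[a',a]$. For each color, the largest position $X_j$ and the smallest position $Y_j$ in row $j$ satisfy
$$X_j(T+1)=\max\bigl(X_j(T)+\varepsilon,\ X_{j-1}(T+1)\bigr),$$
$$Y_j(T+1)=\min\bigl(Y_j(T)+\varepsilon',\ Y_{j-1}(T+1)-1\bigr),$$
where $X_0=-\infty$ and $Y_0=+\infty$. Here $\varepsilon,\varepsilon'\in\{0,1\}$ have conditional odds in $[a',a]$. These recursions are monotone. So each color is compared with the one-color systems, and a union bound gives the two upper estimates.

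For the first lower estimate, let $x$ be the maximum of the old row $j$ over all colors. Suppose that the new row $j-1$ does not reach $x+1$. Then $R^c(x+1)=0$ and $R^c(x)=\mathbf 1_{x\in\nu^c}$ for all $c$. By (2.3), the largest color at $x$ has $\omega=0$ and moves with odds $a$. The maximum over colors therefore dominates the one-color recursion with parameter $a$.

Similarly, let $x$ be the minimum of the old row $j$, and suppose that the new row $j-1$ lies strictly to the right of $x+1$. Then $R^c(x)=1$ and $R^c(x+1)=1-\mathbf 1_{x\in\nu^c}$ for all $c$. The smallest color at $x$ has $\omega=n-1$ and moves with odds $a'$. So the minimum over colors is dominated by the one-color recursion with parameter $a'$. ∎

*Proof of Theorem 1.4.* For a single tiling, put $p=b/(1+b)$. The arctic ellipse theorem [JPS, Joh] states that $(k+X^{[b]})/M$ and $(k+Y^{[b]})/M$ converge in probability to $\bigl(\sqrt{p(1-\tau)}\pm\sqrt{\tau(1-p)}\bigr)^2$. The first limit holds for $\tau<1-p$ and the second for $\tau<p$. Apply Proposition 5.1, noting that $b=a$ gives $p_n$ and $b=a'$ gives $p_1$. ∎

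**Remark 5.2.** By Lemma 2.1, for $q>1$ Theorem 1.4 describes the two upper corners instead. The remaining two corners meet the side where the colors bind. The comparison above is not sharp there, and their boundaries remain to be found.
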